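\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{rk}{Remark}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\D}{{\mathbb{D}}}

\DeclareMathOperator{\fix}{Fix}

\begin{document}
\title{Euler's formula and the growth rate inequality for sphere branched coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Iglesias, Portela, Rovella and Xavier: a degree $d$ branched covering $f$ of the sphere, $|d|>1$, satisfies
$$\limsup \frac{1}{n} \log (\# \fix (f^n))\geq \log |d|$$
if it has a completely invariant simply connected region whose boundary is locally connected and contains no fixed critical point of multiplicity $|d|-1$. The proof counts in two ways the faces of a graph of periodic rays.
\end{abstract}

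\maketitle

\section{Introduction}

Given a continuous map $f:S^2\to S^2$ of degree $d$, $|d|>1$, write $N_nf=\#\fix(f^n)$. One says that $f$ {\it has the rate} if $\limsup\frac1n\log N_nf\geq\log|d|$. The problem of deciding which maps have the rate goes back to Shub and Sullivan \cite{ss}; see \cite{survey} for a survey.

Some hypothesis is needed, because $re^{i\theta}\mapsto 2re^{2i\theta}$ has no periodic points other than $0$ and $\infty$. The rate was established for rational maps in \cite{shub} and for $C^1$ maps preserving latitudes in \cite{ps} and \cite{mis}. A recent preprint of Myszkowski \cite{mys} obtains it for all $C^1$ maps. The result discussed here, due to Iglesias, Portela, Rovella and Xavier \cite{iprx}, assumes no differentiability.

The map $f$ is a {\it branched covering} if, for every $x$, it takes the form $z\mapsto z^k$, $k\geq1$, in suitable topological coordinates centered at $x$ and $f(x)$. We write $k=\deg_xf$, and call $x$ a {\it critical point of multiplicity} $k-1$ when $k>1$. Such a map is open, the local degrees over any point add up to $|d|$, and local degrees multiply under composition. A {\it region} is a nonempty, open, connected, proper subset $R$ of $S^2$; it is {\it completely invariant} if $f^{-1}(R)=R$.\\

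\noindent
{\bf Theorem A.}
{\em Suppose that a branched covering $f:S^2\to S^2$ of degree $d$, $|d|>1$, has a completely invariant simply connected region $R$ such that $\partial R$ is locally connected and contains no fixed critical point of multiplicity $|d|-1$. Then, for every even $n\geq 2$,
$$\#(\fix(f^n)\cap\partial R)\geq |d|^{n-1}-(d^2-|d|)^{n/2}.$$
In particular, $f$ has the rate.}\\

This is Theorem A of \cite{iprx}, with an explicit bound added. (A critical point of multiplicity $|d|-1$ in $\partial R$ is necessarily the only critical point there, by (\ref{rh}) below, so the hypotheses are the same.) Whether local connectivity can be dropped is asked in \cite{iprx} and \cite{survey}; we do not address that question.

We start as in \cite{iprx}: $f$ induces a map of the circle, whose periodic points give rays in $R$ landing at periodic points of $f$. The difficulty is that many rays may land together. The proof in \cite{iprx}, the only earlier one known to us, overcomes it using planarity and the critical points outside $R$. It passes to $z^d$ by a semiconjugacy, encodes all these critical points by a family of ``stars'', shows that the family is maximal, separates consecutive periodic points of large prime period, and ends with an induction on noncrossing equivalence relations.

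We replace all of those steps by one count. Let $n$ be even. If $d^n-1$ periodic rays land at $m$ distinct points, then by Euler's formula they cut the sphere into $d^n-m$ faces. Each face contains an $f^n$-preimage of any point $v\notin R$ that is not a landing point. If $v$ is a critical value, it has at most $|d|^n-|d|^{n-1}$ preimages, and so $m\geq|d|^{n-1}$. If the critical value happens to be a landing point, we move it slightly, and this accounts for the error term.

Cutting the plane along fixed rays is an idea of Goldberg and Milnor \cite{gm}. For polynomials our faces are their {\it basic regions}, which they relate to the critical points and the fixed points. Here we need less: the rays are not even required to be invariant, only their landing points.

For completeness we also prove the second theorem of \cite{iprx}. The argument is the usual coding by inverse branches, with Brouwer's fixed point theorem in place of the Cartwright--Littlewood theorem used there.\\

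\noindent
{\bf Theorem B.}
{\em Suppose that $f:S^2\to S^2$ is a branched covering of degree $d$, $|d|>1$, and that $\overline{f^{-1}(U)}\subset U$ for some simply connected region $U$ containing no critical value. Then $N_nf\geq|d|^n$ for every $n\geq1$, so $f$ has the rate.}

\section{Circle maps and rays.}

In this section and the next, $f$ and $R$ are as in Theorem A, $K=\partial R$ and $q=|d|$. By the Riemann--Hurwitz formula, the total multiplicity of the critical points is $2q-2$ for $f:S^2\to S^2$, and it is $q-1$ for the $q$-sheeted branched covering $f:R\to R$ of an open disc. Hence
\begin{equation}\label{rh}
\sum_{x\notin R}(\deg_xf-1)=q-1.
\end{equation}

\subsection{The induced circle map.}

The complement of $R$ has more than one point: if it were $\{p\}$, then $K=\{p\}=f^{-1}(p)$, and $p$ would be a fixed critical point of multiplicity $q-1$. So there is a Riemann map $\phi$ from the open unit disc $\D$ onto $R$. We use two classical facts about it, due to Carath\'eodory and to F. and M. Riesz respectively (see Chapter 17 of \cite{milnor}).

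\begin{thm}\label{car}
A conformal isomorphism $\phi$ from $\D$ onto a region with locally connected boundary $K$ extends continuously to $\overline\D$, with $\phi(S^1)=K$. The extension is not constant on any nondegenerate arc of $S^1$.
\end{thm}

The following lemma is a weak form of Theorem 1 of \cite{iprx}. A standard cluster set argument proves it without prime ends.

\begin{lemma}\label{circle}
There is a continuous map $F:S^1\to S^1$ of degree $d$ such that $\phi F=f\phi$. In particular, $f(K)\subset K$.
\end{lemma}

\begin{proof}
Define $F=\phi^{-1}f\phi$ in $\D$. For $\zeta\in S^1$, the set
$$C=\bigcap_{\epsilon>0}\overline{F(\{z\in\D:|z-\zeta|<\epsilon\})}$$
of limit values of $F$ at $\zeta$ is a decreasing intersection of continua, hence a continuum. By continuity, $\phi$ takes on $C$ the constant value $f(\phi(\zeta))$. This value is not in $R$, so $C\subset S^1$, and $C$ is a single point by Theorem \ref{car}. Thus $F$ has a limit at every point of $S^1$, and these limits extend it continuously to $\overline\D$, with $F(S^1)\subset S^1$ and $\phi F=f\phi$.

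The degree of $F|_{S^1}$ is the number of preimages of a regular value in $\D$, counted with sign. This number is $d$, because $f^{-1}(R)=R$.
\end{proof}

\subsection{Choice of periodic rays.}

Fix an even $n\geq2$, and put $g=f^n$, $G=F^n$ and $D=d^n=q^n$. Let $\tilde G:\R\to\R$ be a lift of $G$ under $t\mapsto e^{2\pi it}$. The continuous function $\tilde G(t)-t$ gains $D-1$ when $t$ is replaced by $t+1$. So it takes an integer value $k$ at some $t_0$, and the intermediate value theorem gives points
$$t_0<t_1<\dots<t_{D-1}=t_0+1\qquad\text{with}\qquad \tilde G(t_j)=t_j+k+j.$$
For $1\leq j\leq D-1$ let $\zeta_j=e^{2\pi it_j}$ and $J_j=\{e^{2\pi it}:t_{j-1}\leq t\leq t_j\}$. The $\zeta_j$ are distinct fixed points of $G$. Since $\tilde G(t_j)-\tilde G(t_{j-1})>1$, we have $G(J_j)=S^1$, and therefore
\begin{equation}\label{onto}
g(\phi(J_j))=K.
\end{equation}

The {\it ray} $r_j=\{\phi(s\zeta_j):0\leq s\leq1\}$ is a simple arc, contained in $R$ except for its {\it landing point} $\phi(\zeta_j)$. Let $P$ be the set of these landing points. As $\phi G=g\phi$,
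$$P\subset\fix(g)\cap K.$$

\section{Proof of Theorem A.}

We have to bound $\#P$ from below. The idea is that few landing points force the rays to cut the sphere into many pieces, while a critical value has too few preimages to supply that many pieces.

\subsection{Faces.}

The rays meet only at their endpoints. So $\Gamma=r_1\cup\dots\cup r_{D-1}$ is a connected graph embedded in the sphere, with $D-1$ edges and with vertex set $P\cup\{\phi(0)\}$. Both $\Gamma$ and $g(\Gamma)$ are contained in $R\cup P$.

\begin{defi}
A face is a connected component of $S^2\setminus\Gamma$.
\end{defi}

By Euler's formula,
\begin{equation}\label{euler}
\#\{\text{faces}\}=2-(\#P+1)+(D-1)=D-\#P.
\end{equation}

\subsection{Properties of faces.}

\begin{lemma}\label{face}
If $u\notin R\cup P$, then every face contains a point of $g^{-1}(u)$.
\end{lemma}

\begin{proof}
Since $P$ is finite, $S^2\setminus P$ is connected. Consequently:
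\begin{itemize}
\item[$(*)$] a nonempty open set $W$ with $\overline W\subset W\cup P$ contains $S^2\setminus P$.
\end{itemize}

Let $\Omega$ be a face, so that $\overline\Omega\subset\Omega\cup\Gamma\subset\Omega\cup R\cup P$. If $\Omega$ were disjoint from the open set $R$, we would have $\overline\Omega\subset\Omega\cup P$, and $(*)$ would give $R\subset\Omega$, a contradiction. So $\Omega$ meets $R\setminus\Gamma$, and hence contains one of the connected sectors
$$\{\phi(se^{2\pi it}):0<s<1,\ t_{j-1}<t<t_j\}$$
that make up $R\setminus\Gamma$. For this $j$ we have $\phi(J_j)\subset\overline\Omega\setminus R\subset\Omega\cup P$. Applying $g$ and using (\ref{onto}), we obtain $K\subset g(\Omega)\cup P$.

Now consider the open set $W=R\cup g(\Omega)$. We have
$$\overline R=R\cup K\subset W\cup P\qquad\text{and}\qquad
\overline{g(\Omega)}=g(\overline\Omega)\subset g(\Omega)\cup g(\Gamma)\subset W\cup P.$$
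By $(*)$, $u\in W$. As $u\notin R$, this means that $u\in g(\Omega)$.
\end{proof}

\begin{prop}\label{count}
Let $v\notin R$.
\begin{enumerate}
\item[(a)] If $v\notin P$, then $\#P\geq D-\#g^{-1}(v)$.
\item[(b)] If $v\in P$, then $\#P\geq D-\#g^{-1}(v)-\deg_vg$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (a), Lemma \ref{face} shows that there are at most $\#g^{-1}(v)$ faces, and (\ref{euler}) gives the result.

In case (b), a preimage of $v$ other than $v$ itself is not in $R$ and is not fixed by $g$, so it lies in a face. Let $A$ be the union of the faces that meet $g^{-1}(v)$; there are at most $\#g^{-1}(v)$ of them. Let $V$ be an open neighborhood of $v$ on which $g$ is at most $(\deg_vg)$-to-one. The open set $A\cup V$ contains $g^{-1}(v)$, so by compactness it contains $g^{-1}(u)$ for every $u$ close to $v$. We can take such a $u$ in $K\setminus P$, because $K=\phi(S^1)$ is a nondegenerate continuum and $P$ is finite. By Lemma \ref{face}, each face not contained in $A$ contains a point of $g^{-1}(u)\cap V$. So there are at most $\deg_vg$ such faces, and we conclude again by (\ref{euler}).
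\end{proof}

\subsection{Choice of a critical value.}

By (\ref{rh}), $f$ has a critical point $c\notin R$. Put $v=f(c)$. Then $v\notin R$ and $\#f^{-1}(v)\leq q-1$, so
$$D-\#g^{-1}(v)\geq q^n-(q-1)q^{n-1}=q^{n-1}.$$

It remains to bound $\deg_vg$ when $v\in P$, in which case the orbit of $v$ lies in $K$. For $x\in K$, the local degrees of $f$ at $x$ and at $f(x)$ cannot both equal $q$. Otherwise (\ref{rh}) would force $f(x)=x$, and $x$ would be a fixed critical point of multiplicity $q-1$ in $K$. Grouping the factors in consecutive pairs, we get
$$\deg_vg=\prod_{i=0}^{n-1}\deg_{f^i(v)}f\leq\big(q(q-1)\big)^{n/2}.$$
In either case Proposition \ref{count} gives
$$\#(\fix(f^n)\cap K)\geq\#P\geq q^{n-1}-(q^2-q)^{n/2}
=q^n\left(\frac1q-\Big(1-\frac1q\Big)^{n/2}\right).$$
The last factor tends to $1/q$ as $n\to\infty$ through the even integers, so $f$ has the rate. This proves Theorem A. \qed\\

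{\bf Example.}
Proposition \ref{count}(a) is sharp. For $f(z)=z^2-2$ and $R=S^2\setminus[-2,2]$, take $\phi(z)=z+1/z$, so that $F(z)=z^2$. The $\zeta_j$ are the $(2^n-1)$-th roots of unity, and two different rays land together exactly when their roots are conjugate. Thus $\#P=2^{n-1}$. The critical value $-2$ is not in $P$ and has $2^{n-1}$ preimages under $f^n$, one in each face.

\begin{rk}
{\em Proposition \ref{count}(a) has an algebraic counterpart, which was not used above. If $g$ is a complex polynomial of degree $D\geq2$ and $g(v)\neq v$, the Mason--Stothers theorem \cite{mason}, \cite{sto} applied to $(g(z)-z)+(z-v)=g(z)-v$ shows that $g$ has at least $D-\#g^{-1}(v)$ distinct fixed points in the plane.}
\end{rk}

\section{Proof of Theorem B.}

As $U$ is homeomorphic to the plane, there is a closed topological disc $\Delta\subset U$ containing the compact set $\overline{f^{-1}(U)}$. As $U$ is simply connected and contains no critical value, $f$ has $|d|$ continuous inverse branches $h_1,\dots,h_{|d|}$ on $U$, with pairwise disjoint images. Each of them maps $\Delta$ into itself.

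For every word $(a_1,\dots,a_n)\in\{1,\dots,|d|\}^n$, Brouwer's theorem gives a fixed point $x\in\Delta$ of $h_{a_1}\circ\dots\circ h_{a_n}$. Then $f^n(x)=x$, and $f^{i-1}(x)\in h_{a_i}(U)$ for $1\leq i\leq n$, so $x$ determines the word. Hence $N_nf\geq|d|^n$. \qed

\begin{thebibliography}{99}

\bibitem{gm} L. R. Goldberg and J. Milnor, {\it Fixed points of polynomial maps. Part II. Fixed point portraits}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 26} (1993), 51--98.

\bibitem{iprx} J. Iglesias, A. Portela, A. Rovella and J. Xavier, {\it Sphere branched coverings and the growth rate inequality}, arXiv:1612.02356 (2016).

\bibitem{mason} R. C. Mason, {\it Diophantine equations over function fields}, London Math. Soc. Lecture Note Ser. 96, Cambridge University Press, 1984.

\bibitem{milnor} J. Milnor, {\it Dynamics in one complex variable}, third edition, Ann. of Math. Stud. 160, Princeton University Press, 2006.

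\bibitem{mis} M. Misiurewicz, {\it Periodic points of latitudinal sphere maps}, J. Fixed Point Theory Appl. {\bf 16} (2014), 149--158.

\bibitem{mys} A. Myszkowski, {\it A proof of Shub's growth rate conjecture on the two-sphere}, arXiv:2612.31629 (2026).

\bibitem{ps} C. Pugh and M. Shub, {\it Periodic points on the 2-sphere}, Discrete Contin. Dyn. Syst. {\bf 34} (2014), 1171--1182.

\bibitem{shub} M. Shub, {\it Alexander cocycles and dynamics}, Ast\'erisque {\bf 51} (1978), 395--413.

\bibitem{ss} M. Shub and D. Sullivan, {\it A remark on the Lefschetz fixed point formula for differentiable maps}, Topology {\bf 13} (1974), 189--191.

\bibitem{sto} W. W. Stothers, {\it Polynomial identities and Hauptmoduln}, Quart. J. Math. Oxford Ser. (2) {\bf 32} (1981), 349--370.

\bibitem{survey} J. Xavier, {\it A survey on the growth rate inequality for sphere endomorphisms}, Commun. Math. {\bf 34} (2026), no. 2, Paper No. 11; arXiv:2512.19430.

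\end{thebibliography}

\end{document}
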